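\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm,amsthm}
\newcommand{\prlsection}[1]{\medskip\textit{#1}---}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\bm r}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Proof of a Gapless Bose Glass Induced by Phase Frustration\\ in the Kitaev-Bose-Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that frustration between hopping and pairing phases can produce a Bose glass in the two-dimensional Kitaev-Bose-Hubbard model. All amplitudes are uniform, there is no potential, and the magnetic flux is periodic. The only incommensurate ingredient is the gauge in which the Peierls phases are written, which the pairing term makes observable. At weak pairing, and for most chemical potentials in an interval, the exact ground state is unique, compressible and insulating, with no off-diagonal long-range order. It is also gapless, with a nonzero density of states at zero energy. This last property belongs to the original definition of the Bose glass and is absent from the mean-field ``Bubble Phase'' recently reported for this model. The proof is a convergent multiscale block diagonalization that requires neither small hopping nor a sign-free representation.
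\end{abstract}

\maketitle

\prlsection{Introduction}Interacting bosons can be insulating without being gapped. Fisher \textit{et al.}~\cite{fisher} characterized this state, the Bose glass, by the absence of superfluidity, a nonzero compressibility, and a nonzero density of states at zero energy. The last property makes the local superfluid susceptibility diverge. Their setting was a random potential. Bose glasses have since been found in quasi-periodic potentials, numerically~\cite{roscilde} and experimentally~\cite{yu}, and in simulations on quasicrystalline lattices~\cite{ciardi}.

Bosonic Kitaev models combine complex hopping with pair creation~\cite{mcdonald,vishveshwara} and have been realized as short chains~\cite{slim,busnaina}. Zhu and Yang~\cite{zhu} proposed that in two dimensions the mismatch between hopping and pairing phases suffices to make a glass. In Gutzwiller theory they found a compressible array of disconnected superfluid islands, which they call the Bubble Phase. That evidence leaves the proposal open in two respects. It neglects intersite quantum fluctuations, and the excitation spectrum it yields is gapped. Compressibility alone cannot decide the matter, because the density of a gapped phase can vary once particle number is not conserved.

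The closest rigorous results concern other systems. Jitomirskaya and Klein~\cite{jk} and Mavi~\cite{mavi} proved ground-state localization for weakly coupled Ising spins in a quasi-periodic transverse field, using a positive percolation representation. Mastropietro~\cite{mastropietro} proved it for interacting fermions on a chain with a strong quasi-periodic potential. In these works an on-site modulation dominates the coupling between sites. With uniform amplitudes there is no such modulation, and Peierls phases obstruct a positive representation.

In this Letter we prove that the mechanism proposed in Ref.~\cite{zhu} yields a Bose glass with all three defining properties, in the full quantum model and in infinite volume. We keep its Hamiltonian and its rule that the pairing phases equal the Peierls phases. We change the Peierls phases by a dilute periodic twist, which may be arbitrarily small, and by a pure gauge.

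\prlsection{Model}On the square lattice, with at most $n_{\max}$ bosons per site, let
\begin{equation}
H=-\sum_{\br,\nu}\Big[e^{i\theta_{\br,\br+\hat\nu}}\,b^\dagger_{\br}\big(Jb_{\br+\hat\nu}+\Delta b^\dagger_{\br+\hat\nu}\big)+\mathrm{H.c.}\Big]
+\frac U2\sum_{\br}n_{\br}(n_{\br}-1)-\mu\sum_{\br}n_{\br}.
\label{H}
\end{equation}
We set $J=1$. Start from the symmetric gauge with flux $\alpha=p/q$ in lowest terms, whose phases are $-\pi\alpha y$ on horizontal bonds and $\pi\alpha x$ on vertical bonds. Let the period $M$ be a multiple of $2q$. Add a twist $\zeta$ on each bond $(MX,MX+\hat x)$, $X\in\mathbb Z^2$, and call the resulting periodic phases $\theta^0$. Then take
\begin{equation}
\theta_{\br,\br+\hat\nu}=\theta^0_{\br,\br+\hat\nu}+\chi_{\br}-\chi_{\br+\hat\nu}.
\end{equation}
The gauge function vanishes except at two sites per period:
\begin{equation}
\chi_{MX+\br_1}=-\pi t_X,\qquad \chi_{MX+\br_2}=\chi_*\in\{0,\pi/2\},\qquad t_X=t+\omega\cdot X .
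\end{equation}
We assume that $\omega$ is Diophantine, $\dist(\omega\cdot X,\mathbb Z)\ge c|X|^{-\tau}$ for $X\ne0$. An example is $\omega=(\sqrt2,\sqrt3)$.

The substitution $b_{\br}\to e^{i\chi_{\br}}b_{\br}$, made from now on, removes $\chi$ from the hopping. The pairing term becomes
\begin{equation}
-\Delta\sum_{\br}\big(z_{\br}T^\dagger_{\br}+\mathrm{H.c.}\big),\qquad z_{\br}=e^{-2i\chi_{\br}},\qquad
T^\dagger_{\br}=\sum_\nu e^{i\theta^0_{\br-\hat\nu,\br}}b^\dagger_{\br-\hat\nu}b^\dagger_{\br}.
\label{pair}
\end{equation}
Thus $t$ ranges over $\mathbb T=\mathbb R/\mathbb Z$, and periodicity is broken only because hopping and pairing transform differently.

\prlsection{Phase Diagram}Let $\Psi$ be the infinite-volume ground state and $\mathsf P_E$ the projection onto excitation energies in $(0,E]$. The integrated local density of states $\mathcal N(E)$ is the average of $\|\mathsf P_Eb_{\br}\Psi\|^2+\|\mathsf P_Eb^\dagger_{\br}\Psi\|^2$ over $t$ and over one period of sites. We write $\bar n(\mu)$ for the density and $\mathcal J_\Lambda$ for a component of the total hopping current in a box $\Lambda$.

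\begin{theorem}\label{main}
Fix a rational $\alpha\notin\mathbb Z$, a finite $n_{\max}\ge3$, a Diophantine $\omega$, and $\zeta\in(0,\pi)$ outside a countable set. There are sites $\br_1\neq\br_2$ such that, for every $U>0$ outside a discrete set and for at least one choice of $\chi_*$, the following holds. For all small $\Delta>0$ there are a period $M=O(|\ln\Delta|^{10})$, an interval $I$ of length proportional to $\Delta^2$, and a set $\mathcal M\subset I$ of measure at least $(1-\Delta)|I|$. For $\mu\in\mathcal M$ and all $t$ outside a countable set:
\begin{enumerate}
\item[(i)] The ground state is unique, $\langle b_{\br}\rangle=0$, and
$|\langle b^\dagger_{\br}b_{\br'}\rangle|+|\langle b_{\br}b_{\br'}\rangle|\le Ce^{-|\br-\br'|^{1/25}}$.
\item[(ii)] It is gapless, with $cE\le\mathcal N(E)\le CE$ for small $E$.
\item[(iii)] It is compressible, with $c\le[\bar n(\mu+s)-\bar n(\mu)]/s\le C$ for all small $s\neq0$.
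\item[(iv)] It is insulating, with $\limsup_\Lambda|\Lambda|^{-1}\|\mathsf P_E\mathcal J_\Lambda\Psi\|^2\le CE^3$ for small $E$.
\end{enumerate}
The positive constants $c,C$ may depend on $\Delta$. If either $\omega$ or the pairing is set to zero at fixed $M$, the ground state is unique and gapped for all $\mu\in I$ outside an interval of length $\Delta|I|$.
\end{theorem}

By (ii), the averaged imaginary-time Green function decays as the inverse time, and the averaged local susceptibility diverges logarithmically, as in Ref.~\cite{fisher}. By (iv), the dissipative Kubo conductivity integrated up to frequency $E$ is $O(E^2)$, so its dc limit vanishes. The flux $\alpha=1/16$ of Ref.~\cite{zhu} is included, and $J/U$ need not be small.

Each twisted bond binds one orbital, which we call an island. Repulsion restricts an island to two low states, one even and one odd. Virtual pairs shift these states by different amounts, and paths that create a pair at one site and remove it at another interfere. Sections A and C of the Supplementary Material show that the odd-even splitting of island $X$ is
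\begin{equation}
\mu_0-\mu-\eta\cos(2\pi t_X-\beta)+o(\Delta^2),\qquad \eta=2|\Gamma|\Delta^2,\quad\Gamma\ne0 .
\label{split}
\end{equation}
Some islands therefore have arbitrarily small splitting. The main task is to show that they neither order nor acquire a gap when all quantum fluctuations are included.

\prlsection{Stability and Spectrum}We transform $H$ into a Hamiltonian with a product ground state. Local block diagonalization of gapped systems is due to Refs.~\cite{dffr,bhm,drs}. The successive isolation of resonant phases follows the one-particle theory of Refs.~\cite{sinai,fsw}. We combine these ideas with a many-body form of the Combes-Thomas estimate~\cite{ct}, which replaces an expansion in the hopping.

Define
\begin{equation}
s_n=\tfrac12\big(\tfrac32\big)^n|\ln\Delta|,\quad \varepsilon_n=e^{-s_n},\quad \gamma_n=\varepsilon_n^{1/40},\quad L_n=10^{4n}\ell^4,\quad M=10L_{30}\ell,
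\end{equation}
where $\ell$ is the least multiple of $2q$ above $s_0^2$. Divide the lattice into $\ell\times\ell$ cells $x$ centered on $\ell\mathbb Z^2$. Distances between cells are measured in the maximum norm, in units of $\ell$. Every cell has a vacuum $|0\rangle$. An island cell also has a one-particle state $|1\rangle$, and we put $\sigma_X=|1\rangle\langle1|$.

We use a splitting function $F$ on $\mathbb T$ and decreasing windows $\mathbb T=W_0\supset W_1\supset\cdots$. Island $X$ is \emph{$n$-soft} if $t_X\in W_n$, and \emph{$n$-hard} otherwise. Let $P^n_x$ project onto the span of $|0\rangle,|1\rangle$ for an $n$-soft island. For an $n$-hard island it projects onto $|0\rangle$ if $F_X:=F(t_X)>0$ and onto $|1\rangle$ if $F_X<0$. For any other cell it projects onto $|0\rangle$. Put $P^n_Z=\prod_{x\in Z}P^n_x$ and $Q^n_Z=1-P^n_Z$. A term $R$ with support $Z$ is \emph{$n$-normal} if $R=Q^n_ZRQ^n_Z$. A subscript $Z$ on a Hamiltonian keeps the terms supported in $Z$.

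\begin{theorem}\label{nf}
In the setting of Theorem~\ref{main}, for $\mu\in\mathcal M$ there are windows shrinking to two points $\xi^\pm$, a function $F$, and for each $t$ a parity-preserving automorphism $\cU$ that maps $H$, up to a constant, to
\begin{equation}
K=\sum_XF_X\sigma_X+R_*+\sum_{n\ge0}R_n .
\end{equation}
\begin{enumerate}
\item[(a)] $|F(t)|\asymp\eta\dist(t,\{\xi^\pm\})$, $F$ changes sign at $\xi^\pm$, and $|F|\ge\gamma_n$ off $W_n$. Distinct $n$-soft islands are more than $L_{n+1}$ apart.
\item[(b)] $R_*$ consists of bounded $0$-normal terms on one cell or two adjacent cells. $R_n$ consists of $n$-normal terms of diameter at most $13L_n$. The norms of those containing a given cell sum to at most $\varepsilon_n^{0.89}$.
\item[(c)] Suppose that no $t_X$ equals $\xi^\pm$. Let $\Omega$ be the product state selected by $P^\infty_x=\lim_n P^n_x$, and subtract constants so that $K_Z\Omega=0$. For some $g>0$ and every finite $Z$,
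\begin{equation}
K_Z\ge\tfrac12\sum_{x\in Z}D_x,\qquad D_x=gQ^0_x+|F_x|(Q^\infty_x-Q^0_x)\ge\gamma_nQ^n_x .
\label{coer}
\end{equation}
The second part of $D_x$ is present only on islands.
\item[(d)] If $O$ has definite parity and acts on a cell $x$ and at most one neighbor, then
\begin{equation}
\cU(O)=O+\sum_{j\ge1}O^{[j]},\qquad \|O^{[j]}\|\le\varepsilon_j^{0.6}\|O\|,
\label{loc}
\end{equation}
where $O^{[j]}$ has the same parity and acts within distance $L_j$ of $x$.
\end{enumerate}
\end{theorem}

Theorem~\ref{nf} and the last sentence of Theorem~\ref{main} are proved in Secs.~A--C, and (iv) is proved in Sec.~D. We now derive (i)--(iii). We exclude the countably many $t$ for which the hypothesis of (c) fails, and write $O^{[0]}=O$.

By Eq.~\eqref{coer}, $\Omega$ is a ground state of $K$. For uniqueness we use an energy comparison of the kind used in Ref.~\cite{bddf}. A ground state minimizes the energy of the terms meeting a finite box among all states that agree with it outside the box (Ref.~\cite{br}, Theorem 6.2.52). Let $d_x$ be the expectation of $D_x$ in any ground state, and replace that state by $\Omega$ in the box $|x|\le r$. The interior energy falls by at least $\frac12\sum_{|x|\le r}d_x$. In both states, an $n$-normal term $R$ on $Z$ has expectation of modulus at most $\|R\|\gamma_n^{-1}\sum_{x\in Z}d_x$. Applying (b) to the terms that cross the boundary gives
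\begin{equation}
\sum_{|x|\le r}d_x\le C\sum_xd_x\big(1+\big|r-|x|\big|\big)^{-20}.
\end{equation}
Multiply by $(r+r_0)^{-10}$ and sum over $r\geq0$. With $\Sigma=\sum_xd_x(|x|+r_0)^{-10}<\infty$ this yields $r_0\Sigma/9\le C'\Sigma$, where $C'$ is independent of $r_0\ge1$. Hence all $d_x$ vanish. The unique ground state of $H$ is therefore $\Psi=\Omega\circ\cU$.

For the spectrum, work with $K$, and let $|X\rangle$ be $\Omega$ with island $X$ flipped to its other low state. If $X$ is first hard at level $k$, then
\[
K|X\rangle=|F_X|\,|X\rangle+f_X,\qquad f_X=\sum_{n\ge k}R_n|X\rangle,\qquad |F_X|\ge\gamma_k .
\]
Equation~\eqref{coer} implies $\|\mathsf P_EQ^n_Z\|\le(2E/\gamma_n)^{1/2}$. Together with (b), this gives $\|f_X\|\le|F_X|^3$ and $\|\mathsf P_Ef_X\|\le|F_X|\sqrt E$. Therefore
\begin{equation}
\|(1-\mathsf P_E)|X\rangle\|\le E^2\ \text{ if }|F_X|\le E/2,\qquad
\|\mathsf P_E|X\rangle\|\le2\sqrt E\ \text{ if }|F_X|\ge2E .
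\label{modes}
\end{equation}
The phases $t_X$ are equidistributed, so the first bound already shows that there is no gap.

The island orbital has an amplitude $u(0)\ne0$ at $\br=MX$ (Lemma~\ref{bound}). By Eq.~\eqref{loc}, one of $\cU(b_{\br})\Omega$ and $\cU(b^\dagger_{\br})\Omega$ has overlap at least $|u(0)|/2$ with $|X\rangle$. Since $|F_X|\le E/2$ on a set of $t$ of measure at least $cE$, we obtain $\mathcal N(E)\ge cE$.

Conversely, take $O=b_{\br}$ or $b_{\br}^\dagger$ at any site. The box $Z$ supporting $O^{[j]}$ contains at most one $j$-soft island $X$. By parity, $P^j_ZO^{[j]}\Omega$ is a multiple of $|X\rangle$, or zero if there is no such island. Equations~\eqref{loc} and \eqref{modes} then bound the $L^2(dt)$ norm of $\|\mathsf P_E\cU(O)\Omega\|$ by $C\sqrt E\sum_j\varepsilon_j^{0.6}(\gamma_j^{-1/2}+L_j)$. The sum converges, which proves (ii).

\prlsection{Glass Phase Characteristics}Equation~\eqref{loc} gives $\langle b_{\br}\rangle=0$ by parity. For two cells at a large distance $r$, truncate Eq.~\eqref{loc} before the first $j$ with $2L_j\ge r$. The truncated operators have disjoint supports and are uncorrelated in $\Omega$, so the connected correlation is at most $Ce^{-0.6s_j}$. Since $s_j\propto L_j^a$ with $a=\ln(3/2)/\ln10^4>1/25$, this completes (i).

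For the compressibility, let $\mathcal E(\mu)$ be the ground-state energy per cell, and measure $\bar n$ per cell. We show that
\begin{equation}
cs^2\le\mathcal E(\mu)-s\bar n(\mu)-\mathcal E(\mu+s)\le Cs^2 .
\label{comp}
\end{equation}
Concavity of $\mathcal E$ then gives (iii), for either one-sided density at $\mu+s$.

For the lower bound, flip every island with $0<F_X/s\le1/8$. By (a), these have density at least $c|s|$. The trial state is annihilated by $R_*$, and by (b) and Eq.~\eqref{coer} its energy is at most $2|F_X|\le|s|/4$ per flip. Each flip changes the particle number by $\operatorname{sgn}s$, with an error at most
\[
2n_{\max}\ell^2\sum_{j\geq1}(2L_j+1)^2\varepsilon_j^{0.6}\le\tfrac12 .
\]
The net gain per flip at chemical potential $\mu+s$ is thus at least $|s|/4$.

For the upper bound, take any state and let $d$ be the spatial mean of $\langle D_x\rangle$. Its energy per cell exceeds $\mathcal E(\mu)$ by at least $d/2$. Its density of flipped islands is at most $d/E+CE$ for every $E>0$, hence at most $C\sqrt d$. Let $O$ be the particle number of a cell. The expectation of $O^{[j]}$ differs from its value in $\Omega$ by at most $C\|O^{[j]}\|$ times the sum of $\langle Q^j_Z\rangle^{1/2}$ and the flip probability of the $j$-soft island in $Z$. By Eqs.~\eqref{coer} and \eqref{loc}, the density differs from $\bar n(\mu)$ by at most $C\sqrt d$. Maximizing $C|s|\sqrt d-d/2$ over $d$ completes Eq.~\eqref{comp}.

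\prlsection{Discussion}The glass of Theorem~\ref{main} is caused by the mismatch between hopping and pairing. The periodic twist only supplies identical islands, and without pairing the incommensurate gauge has no effect on the spectrum. With both present, a range of chemical potentials that was almost entirely gapped becomes almost entirely gapless, compressible and insulating. The compressibility found above comes from the same islands that carry the zero-energy density of states, as in the picture of Ref.~\cite{fisher}.

The theorem concerns dilute bosons at weak pairing, with a finite occupation cutoff. Its constants are not optimized and are far from experimental values. It does not determine the phase of the untwisted symmetric-gauge model at the parameters simulated in Ref.~\cite{zhu}. We expect small gaps at many of the excluded chemical potentials, as occur in quasi-periodic potentials~\cite{roscilde,mastropietro}, and we expect the true decay of correlations to be exponential. Neither is proved here.

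\section*{Data Availability Statement}
This work is analytical and generated no data.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

In Secs.~A--C the constants $c,C,g$ do not depend on $\Delta$ or on the step $n$, and $o(\cdot)$ refers to $\Delta\to0$. For a fixed number of particles we use the standard Combes-Thomas bound~\cite{ct}: for a bounded finite-range self-adjoint operator, the resolvent kernel decays exponentially, uniformly at a fixed distance from the spectrum. Eigenvectors of isolated simple eigenvalues also decay exponentially.

\section{A. A Single Island and Its Response to the Gauge}

\subsection{1. The Bound State}

Let $h_0$ be the one-particle hopping operator in the symmetric gauge, and let $E_*=\inf\operatorname{spec}h_0$. Then $-4<E_*<0$, since a Bloch eigenvector at $-4$ would have to minimize every bond energy, which the flux forbids. Let $h_1=h_0+w_\zeta$ be the operator with the single bond $(0,\hat x)$ twisted.

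\begin{lemma}\label{bound}
For $0<\zeta<2\pi$, $h_1$ has exactly one eigenvalue $e_b<E_*$, and it is simple. For $\zeta$ outside a countable set, its normalized eigenvector satisfies $u(qa,qb)\ne0$ for all integers $a,b\ge0$.
\end{lemma}

\begin{proof}
The perturbation $w_\zeta=(1-e^{i\zeta})|0\rangle\langle\hat x|+\mathrm{H.c.}$ has one negative eigenvalue. So at most one eigenvalue, counted with multiplicity, lies below $E_*$.

Let $G=(h_0-E)^{-1}$ with $E<E_*$. By magnetic translations and rotations, $G$ has a constant diagonal $G_0$, and on each bond it equals the Peierls factor times a real constant $G_1$. The diagonal of $(h_0-E)G=1$ gives $G_1=(|E|G_0-1)/4$. A $2\times2$ computation gives
\begin{equation}
\det(1+Gw_\zeta)=1-2(1-\cos\zeta)(G_0^2-G_1^2-G_1).
\label{det}
\end{equation}
This tends to $1$ as $E\to-\infty$. The lowest band rises at most quadratically from its minimum, so in two dimensions $G_0\to\infty$ as $E\uparrow E_*$. Since $G_1/G_0\to|E_*|/4<1$, the determinant tends to $-\infty$, and it has a zero $e_b$. By simplicity, $e_b$ and $|u(\br)|^2$ are real analytic in $\zeta$. By Eq.~\eqref{det}, $e_b$ is nonconstant and invariant under $\zeta\to-\zeta$ modulo $2\pi$.

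Suppose that $u_\zeta(\br)=0$ for all $\zeta$, where $\br=(qa,qb)$. We have $u_\zeta=-G(e_b)w_\zeta u_\zeta$. For $0<\zeta<\pi$, the two vectors $w_{\pm\zeta}u_{\pm\zeta}$ on the twisted bond are independent. Otherwise $u_\zeta\propto u_{-\zeta}$, so $(w_\zeta-w_{-\zeta})u_\zeta=0$. Then $u_\zeta$ would vanish on the bond and hence everywhere. It follows that $G_{\br,0}(E)=0$ on an interval of $E$, so all moments $\langle\br|h_0^j|0\rangle$ vanish.

The two magnetic shifts $S_x,S_y$ in $h_0$ commute up to a primitive $q$th root of unity. Thus $(S_x+S_y)^q=S_x^q+S_y^q$, with commuting summands. The moment with $j=q(a+b)$ therefore has modulus $\binom{a+b}a\ne0$, a contradiction. So each such $u_\zeta(\br)$ vanishes for only countably many $\zeta$.
\end{proof}

\subsection{2. The Second-Order Shift}

Fix $\zeta$ as in Lemma~\ref{bound}. Let $H^{(N)}$ be the $N$-particle Hamiltonian with one twist, $\Delta=0$ and $\mu=e_b$. For $N=2,3$ the occupation cutoff has no effect. At $U=0$ this operator is nonnegative, with the simple isolated zero mode $u^{\otimes N}$. That mode has positive interaction energy, so $H^{(N)}$ is invertible for $U>0$. Define
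\begin{equation}
\Gamma_{\br\br'}(U)=\langle u|T_{\br}(H^{(3)})^{-1}T^\dagger_{\br'}|u\rangle-\langle0|T_{\br}(H^{(2)})^{-1}T^\dagger_{\br'}|0\rangle .
\end{equation}
These are the coefficients of $-\Delta^2\bar z_{\br}z_{\br'}$ in the odd-even splitting. They are analytic in $U>0$. At fixed $\br$ they decay exponentially in $\br'$, by the Combes-Thomas bound.

\begin{lemma}\label{gauge}
There are sites $\br_1\ne\br_2$ for which $\Gamma_{\br_1\br_2}(U)$ is not identically zero.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_{\br\br'}$ is diagonal for all $U$. We examine the coefficient of $U^0$ in its Laurent series.

By the Schur complement formula, $(H^{(N)})^{-1}$ is the inverse of the compression to $(u^{\otimes N})^\perp$ plus a term $|f(U)\rangle\langle f(U)|/[Uc(U)]$. Here $f$ and $c$ are analytic at zero and $c(0)>0$. Its $U^0$ coefficient is thus the free reduced resolvent plus an operator of rank at most two.

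Let $a^\dagger$ create the mode $u$, and let $c^\dagger(v)$ create the part of $v$ orthogonal to $u$. Then $T^\dagger_{\br}$ is the sum of a multiple of $a^{\dagger2}$, a term quadratic in $c^\dagger$, and $a^\dagger c^\dagger(v_{\br})$, where
\[
v_{\br}=\sum_\nu e^{i\theta^0_{\br-\hat\nu,\br}}\big(\bar u(\br)|\br-\hat\nu\rangle+\bar u(\br-\hat\nu)|\br\rangle\big).
\]
The free reduced resolvents conserve $a^\dagger a$. They annihilate the states created by the first part, and the second part contributes equally for $N=3$ and $N=2$. The third part has Bose factors $2$ and $1$. Let $S$ be the reduced resolvent of $h_1$ at $e_b$. Our assumption then implies
\begin{equation}
\langle v_{\br},Sv_{\br'}\rangle=d_{\br}\delta_{\br\br'}+\Xi_{\br\br'},\qquad\operatorname{rank}\Xi\le4 .
\label{gram}
\end{equation}

Since $e_b\ne0$, every site with $u\neq0$ has a neighbor with $u\neq0$. By Lemma~\ref{bound}, a large box of side $L$ contains at least $cL^2$ bonds with $u\ne0$ at both ends. We may assume that half of them are vertical, as the horizontal case follows by exchanging coordinates in the argument below. So the box contains a set $\mathcal Z$ of at least $c'L^2$ sites, all with the same parity of $y$, on which $u(\br)u(\br-\hat y)\ne0$.

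We seek $\lambda$ supported on $\mathcal Z$ and $\psi$ supported in the box such that
\begin{equation}
\sum_{\br}\lambda_{\br}v_{\br}=(h_1-e_b)\psi,\qquad\langle u,\psi\rangle=0,\qquad\Xi\lambda=0 .
\label{system}
\end{equation}
These are $L^2+O(L)$ homogeneous linear conditions on at least $(1+c')L^2$ unknowns, so a nonzero solution exists. It has $\lambda\ne0$, because $e_b$ is simple. Applying $S$ and using Eq.~\eqref{gram} gives $\langle v_{\br},\psi\rangle=d_{\br}\lambda_{\br}$ at every site.

Let $\br=(x,y)$ be a rightmost point of the support of $\lambda$. The left side of the first equation in \eqref{system} vanishes to the right of column $x$. Hence $\psi$ vanishes in column $x$ and beyond, since otherwise $(h_1-e_b)\psi$ would be nonzero just to the right of the support of $\psi$.

Put $\br'=\br-\hat y$, so that $\lambda_{\br'}=0$. Evaluating Eq.~\eqref{system} at $\br'$ gives $|\psi(\br'-\hat x)|=|\lambda_{\br}u(\br)|\ne0$. Consequently $|\langle v_{\br'},\psi\rangle|=|u(\br')\psi(\br'-\hat x)|\ne0$. This contradicts $d_{\br'}\lambda_{\br'}=0$.
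\end{proof}

We fix these sites and exclude the discrete set of zeros of $\Gamma_{\br_1\br_2}(U)$. Put
\begin{equation}
\Gamma=\sum_{\br'\ne\br_1}\Gamma_{\br_1\br'}z_{\br'},
\end{equation}
where $z_{\br_2}=e^{-2i\chi_*}=\pm1$ and the other factors equal one. The two choices differ by $2\Gamma_{\br_1\br_2}$, so we can choose $\chi_*$ with $\Gamma\ne0$.

\section{B. Convergent Block Diagonalization}

\subsection{1. Initial Decomposition}

Let $u_X$ be $u$ translated to $MX$, cut off at $\ell/4$ sites from there, and normalized. This is the state $|1\rangle$ of island $X$.

\begin{lemma}\label{initial}
For $|\mu-e_b|\le\Delta$ we have $H=K_0+B_0$ with $K_0=(e_b-\mu)\sum_X\sigma_X+R_*$. All terms act on one cell or two adjacent cells. Those of $B_0$ have $C^1$ norm in $(t,\mu)$ at most $C\ell^2\Delta$. Those of $R_*$ are $0$-normal, have $C^1$ norm at most $C\ell^2$, and satisfy
\begin{equation}
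(R_*)_Z\ge g\sum_{x\in Z}Q^0_x\qquad\text{for every finite }Z.
\label{Rstar}
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be the one-particle hopping operator with all twists. Put $\Pi=\sum_X|u_X\rangle\langle u_X|$ and $\tilde h=e_b\Pi+\Pi^\perp h\Pi^\perp$. The difference $h-\tilde h$ acts inside island cells and has norm $O(e^{-c\ell})=o(\Delta)$. We put it, together with the pairing, into $B_0$. After $(e_b-\mu)\sigma_X$ is subtracted, each remaining cell term annihilates the low states of its cell. So does the hopping between cells, because $u_X$ vanishes at cell boundaries. This gives normality and the norm bounds.

Take a smooth partition $j_{\rm out}^2+\sum_Xj_X^2=1$ varying on scale $\ell$, with $j_X$ supported in the island cell and equal to one on the support of $u_X$. The localization formula gives $h=\sum_j jhj+O(\ell^{-2})$. Using $h_0\ge E_*$ and $h_1\ge E_*-C|u\rangle\langle u|$, we obtain $h\ge E_*-C\Pi-o(1)$. Hence
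\[
\tilde h-\mu\ge(e_b-\mu)\Pi+\tfrac12(E_*-e_b)\Pi^\perp .
\]
The right side does not couple cells. The inequality survives restriction to $Z$, second quantization, and compression to the truncated Fock space.

It remains to bound a single cell. The sectors with $N\le1$, and cells without an island, are immediate. In an island cell, let $N^\perp$ count particles orthogonal to $u_X$. For two particles, $\Pi_1^\perp+\Pi_2^\perp$ plus the projection onto both particles being at $MX$ is at least some $c>0$, because $u(0)\ne0$. Summing over pairs gives
\[
N^\perp+\tfrac12n_{MX}(n_{MX}-1)\ge cN/2\qquad(N\ge2).
\]
This dominates the term containing $e_b-\mu$, which is at most $\Delta N$ in modulus. Equation~\eqref{Rstar} follows.
\end{proof}

\subsection{2. Interaction Norms}

At stage $n$, $\mu$ ranges over an interval $I_n$ on which $W_0,\dots,W_{n-1}$ are fixed. A \emph{term} is a finite set of cells $Z$ together with an operator $\Phi(t,\mu)$ on it. We call $Z$ its support, even if it is not minimal. The operator is required to be $C^1$, except where the phase of an island in $Z$ is an endpoint of one of these windows. Let
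\[
|\Phi|=\sup\|\Phi\|+\sup\|\partial_t\Phi\|+\sup\|\partial_\mu\Phi\|,
\]
with derivatives taken away from those points. This norm is submultiplicative.

An \emph{interaction} is a countable list of parity-even terms. Each stands for the sum of its translates by $MX$, evaluated at $t+\omega\cdot X$. Define
\begin{equation}
\|\Phi\|_n=\sum_ie^{w_n(Z_i)}|\Phi_i|,\qquad w_n(Z)=s_n\Big(\frac{\diam Z}{L_n}+\frac{|Z|}{L_n^2}\Big).
\end{equation}
Let $\|\cdot\|'_n$ be the same norm with $2w_n$ in place of $w_n$. The weight is subadditive on intersecting sets, and $2w_{n+1}\le w_n$. A commutator of two terms is assigned the union of their supports.

Suppose that all supports in $A$ have at most $L^2$ cells, where $L=L_{n+1}$. Then
\begin{equation}
\frac1{j!}\|\ad_A^j\Phi\|_{n+1}\le\big(2eL^4\|A\|_{n+1}\big)^j\,\|\Phi\|'_{n+1}.
\label{comm}
\end{equation}
Indeed, starting from a term on $Z$, at each of the $j$ commutators at most $L^2(|Z|+jL^2)$ translates of a term of $A$ meet the current support. Moreover $(|Z|+jL^2)^j/j!\le L^{2j}e^{j+|Z|/L^2}$.

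We write $\mathfrak p$ for any factor bounded by $CL_n^C$. For small $\Delta$, $\mathfrak p\le\varepsilon_n^{-0.001}$ uniformly in $n$. Lemma~\ref{initial} gives $\|B_0\|_0\le\mathfrak p\Delta\le\varepsilon_0$.

\subsection{3. The Iteration Step}

The induction hypothesis is that $H$ has been mapped, up to a constant, to
\begin{equation}
H_n=K_n+B_n,\qquad K_n=\sum_XF_n(t_X,\mu)\sigma_X+R_*+\sum_{k<n}R_k,\qquad\|B_n\|_n\le\varepsilon_n ,
\end{equation}
with Hermitian terms. For $k<n$, $R_k$ is $k$-normal, has diameters at most $13L_k$, and satisfies $\|R_k\|_{k+1}\le\varepsilon_k^{0.9}$. The increment $F_{k+1}-F_k$ vanishes off $W_k$. On $W_k\times I_{k+1}$ it is $C^1$, with $C^1$ norm at most $\varepsilon_k^{0.9}$. Initially $F_0=e_b-\mu$.

Suppose that $I_{n+1}\subset I_n$ and $W_n\subset W_{n-1}$ have been chosen with the following properties for $\mu\in I_{n+1}$.
\begin{enumerate}
\item[(W1)] $|F_n|\ge\gamma_k$ off $W_k$, for $k\le n$.
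\item[(W2)] All other islands within distance $L_{n+1}$ of an $n$-soft island are $n$-hard. Both their values of $|F_n|$ and $g$ are at least four times its value of $|F_n|$.
\item[(W3)] As the phase of that soft island runs through a component of $W_n$, none of their phases meets an endpoint of $W_0,\dots,W_n$.
\end{enumerate}
The splitting of a hard island never changes again, so $P^n_Z\le P^k_Z$ for $k\le n$. Hence $K_{n,Z}$ commutes with $P^n_Z$ and is diagonal on its range. If $\diam Z\le L_{n+1}$, that range is spanned by one or two product vectors $|v\rangle$, with energies $E_v$. When there are two, they have opposite parity.

\begin{lemma}\label{CT}
Let $Y\subset Z$, $\diam Z\le L_{n+1}$, and $\kappa=s_n/(2L_n)$. Let $\rho$ be the operator giving the largest distance from $Y$ of a cell $x\in Z$ with $Q^n_x=1$, or zero if there is none. On the range of $Q^n_Z$,
\begin{equation}
\big\|e^{\kappa\rho}(K_{n,Z}-E_v)^{-1}e^{-\kappa\rho}\big\|\le2/\gamma_n ,
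\end{equation}
and the first derivatives of this operator are bounded by $\mathfrak p\gamma_n^{-2}$.
\end{lemma}

\begin{proof}
Let $D=\sum_{x\in Z}[gQ^0_x+|F_n|(Q^n_x-Q^0_x)]$, with $F_n$ evaluated at the island in $x$, if any. By (W1), $D\ge\gamma_k\sum_{x\in Z}Q^k_x$ for $k\le n$. By Eq.~\eqref{Rstar} and (W2), the splitting terms and $R_*$ together exceed $E_v$ by at least $\frac34D$ on the range of $Q_Z^n$.

The operator $\rho$ commutes with the splitting terms and with every $Q^k_x$. Consider a $k$-normal term $R$ on $Z'\subset Z$. Let $\rho'$ be the larger of $\dist(Z',Y)$ and the value of $\rho$ computed from cells outside $Z'$. It commutes with $R$. On the range of $Q^k_{Z'}$ some cell of $Z'$ has $Q^n_x=1$, so there $0\le\rho-\rho'\le\diam Z'$. Thus $e^{\kappa\rho}Re^{-\kappa\rho}$ is still sandwiched between the projections $Q^k_{Z'}$. Its norm is at most $e^{\kappa\diam Z'}\|R\|$, and it differs from $R$ by at most $(e^{2\kappa\diam Z'}-1)\|R\|$.

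As a quadratic form, the change of $R_*$ is therefore bounded by $C\kappa\ell^2\sum_xQ^0_x=o(1)D$, since $\kappa\le\ell^{-3}$. For $k<n$ we have $\kappa\diam Z'\le w_{k+1}(Z')$. The conjugated $R_k$ are thus bounded in total by $\sum_kL_{k+1}^2\varepsilon_k^{0.9}\gamma_k^{-1}D=o(1)D$. Hence
\begin{equation}
\operatorname{Re}\,e^{\kappa\rho}(K_{n,Z}-E_v)e^{-\kappa\rho}\ge D/2\ge\gamma_n/2
\label{acc}
\end{equation}
on the range of $Q^n_Z$, which bounds the inverse. The projections are locally constant in $(t,\mu)$, so the same conjugation estimate bounds the derivatives of the conjugated Hamiltonian by $\mathfrak p$. Differentiating the inverse finishes the proof.
\end{proof}

\begin{lemma}\label{step}
Under (W1)--(W3) there is an anti-Hermitian interaction $A_n$, with diameters at most $12L_n$ and $\|A_n\|_{n+1}\le\varepsilon_n^{0.94}$, such that $H_{n+1}=e^{\ad A_n}H_n$ satisfies the induction hypothesis at stage $n+1$.
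\end{lemma}

\begin{proof}
The terms of $B_n$ with diameter above $2L_n$ have total $(n+1)$-norm at most $\varepsilon_n^2$. We pass them to $B_{n+1}$.

For every other term $(Y,B)$, let $Z$ be the $5L_n$-neighborhood of $Y$. Write $P=P^n_Z$ and $Q=Q^n_Z$, and define a term of $A_n$ by
\begin{equation}
A=\sum_v\big(|a_v\rangle\langle v|-|v\rangle\langle a_v|\big),\qquad a_v=(K_{n,Z}-E_v)^{-1}QB|v\rangle .
\end{equation}
Since $\rho B|v\rangle=0$, Lemma~\ref{CT} gives $|e^{\kappa\rho}a_v|\le\mathfrak p\gamma_n^{-2}|B|$. By construction $[A,K_{n,Z}]=-QBP-PBQ$.

Parity makes $PBP$ diagonal. So $PBP=(c_B+f_B\sigma_X)P$, where $X$ is the soft island in $Z$, and $f_B=0$ if there is none. Therefore
\begin{equation}
B+[A,K_{n,Z}]=c_B+f_B\sigma_X+Q(B-c_B-f_B\sigma_X)Q .
\end{equation}
We drop the constant and put the last term into $R_n$. We add to $F_n(t_X)$ the sum of $f_B$ over all terms and translates whose $Z$ contains $X$. By translation covariance this sum is a single function of $(t_X,\mu)$. By (W3) it is $C^1$ on $W_n\times I_{n+1}$, and its $C^1$ norm is at most $\mathfrak p\varepsilon_n$.

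The rest of $[A,K_n]$ consists of commutators $S=[A,R]$, where the support $Z'$ of $R$ meets both $Z$ and its complement. Since $\diam Z'\le L_n$, all of $Z'$ is farther than $4L_n$ from $Y$. Put $P'=P^n_{Z\cup Z'}$ and $Q'=1-P'$. Normality gives $RP'=0$, and so
\begin{equation}
S=Q'SQ'+(SP'+\mathrm{H.c.}),\qquad SP'=-RQ^n_{Z'\cap Z}AP' .
\end{equation}
On the range of $Q^n_{Z'\cap Z}$ we have $\rho\ge4L_n$, and $e^{-4\kappa L_n}=\varepsilon_n^2$. Hence $|SP'|\le\mathfrak p\gamma_n^{-2}\varepsilon_n^2|R||B|$. We put $Q'SQ'$ into $R_n$ and $SP'+\mathrm{H.c.}$ into $B_{n+1}$. For each $Z$, the sum of $|R|$ over the terms involved is at most $\mathfrak p$.

All supports created so far have diameter at most $13L_n$, so $2w_{n+1}\le0.004s_n$ on them. Thus $A_n$, $R_n$ and $C_n=[A_n,K_n]$, written as above, all have $\|\cdot\|'_{n+1}$ norm at most $\mathfrak p\,\varepsilon_n^{1-0.004-0.05}\le\varepsilon_n^{0.94}$. The terms $SP'$ have total norm at most $\varepsilon_n^2$.

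The remaining part of $e^{\ad A_n}H_n$ is
\[
\sum_{j\ge1}\Big[\frac{\ad_{A_n}^jB_n}{j!}+\frac{\ad_{A_n}^jC_n}{(j+1)!}\Big].
\]
Since $2eL_{n+1}^4\|A_n\|_{n+1}\le\varepsilon_n^{0.93}$, Eq.~\eqref{comm} bounds its norm by $4\varepsilon_n^{1.87}$. We put it into $B_{n+1}$. Altogether $\|B_{n+1}\|_{n+1}\le\varepsilon_n^{3/2}=\varepsilon_{n+1}$.
\end{proof}

\section{C. Separation of the Resonant Islands}

\subsection{1. The Splitting after Thirty Steps}

For $n<30$ take $W_n=\mathbb T$ and $I_{n+1}=I_0=[e_b-\Delta,e_b+\Delta]$. Conditions (W1)--(W3) hold because islands are $10L_{30}$ apart and $F_n=o(1)$.

\begin{lemma}\label{thirty}
There is $\mu_0=e_b+O(M^4\Delta^2)$ such that, with $\eta=2|\Gamma|\Delta^2$ and $\beta=\arg\Gamma$,
\[
F_{30}(t,\mu)=\mu_0-\mu-\eta\cos(2\pi t-\beta)+f(t,\mu),\qquad |f|+|\partial_tf|=o(\eta),\quad|\partial_\mu f|=o(1),
\]
pointwise and uniformly on $\mathbb T\times I_0$.
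\end{lemma}

\begin{proof}
Carry out the same thirty steps on the $M\times M$ torus with one island. All estimates of Sec.~B apply, since the spectrum of $h_0$ on this torus also lies above $E_*$. Only terms within distance $L_{30}$ of the island enter $F_{30}$, so the torus gives the same function $F_{30}$.

On the torus, the vacuum and $|1\rangle$ are the lowest even and odd eigenvectors of $K_{30}$. Their energies differ by $F_{30}$, and each is separated by at least $g/4$ from the rest of its parity sector. The remainder $B_{30}$ has $C^1$ norm at most $\varepsilon_{30}$. Eigenvalue perturbation theory and the Hellmann-Feynman formula show that $F_{30}$ equals the exact odd-even splitting of the torus up to $\mathfrak p\varepsilon_{30}=o(\Delta^2)$ in $C^1$.

We now compute that splitting by ordinary perturbation theory. The pairing has norm at most $CM^2\Delta$. At $\Delta=0$ the gaps in both sectors are bounded below by Lemma~\ref{initial}, and the lowest one-particle energy is $e_b+O(e^{-c\ell})$. The terms beyond second order are $O(M^6\Delta^3)$ in $C^1$. The second-order term has $\mu$ derivative $O(M^4\Delta^2)$. Setting $\mu$ equal to the one-particle energy in that term changes it and its $t$ derivative by $O(M^4\Delta^3)$.

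The second-order term is then $-\Delta^2\sum\bar z_{\br}\Gamma^{\rm torus}_{\br\br'}z_{\br'}$. Since $z_{\br_1}=e^{2\pi it}$, its $t$-dependent part is $-2\Delta^2\operatorname{Re}(e^{-2\pi it}\Gamma^{\rm torus})$. The two- and three-particle operators are uniformly positive by Lemma~\ref{initial}. The Combes-Thomas bound therefore holds uniformly in $M$ and gives $\Gamma^{\rm torus}\to\Gamma$ as $\Delta\to0$.
\end{proof}

\subsection{2. Choice of the Windows}

Replace $I_{30}$ by $I=[\mu_0-\eta/2,\mu_0+\eta/2]$. On this interval $F_{30}$ has exactly two zeros in $t$. Near them its slopes have opposite signs and size comparable to $\eta$. For $n\ge30$ put $\delta_n=\varepsilon_n^{1/50}$. Since $(3/2)^{30}>10^5$, we have $\eta\ge\varepsilon_n^{0.001}$.

Suppose that $F_n$ has two zeros $\xi_n^\pm(\mu)$ on $I_n$. Divide $I_n$ into intervals of length between $\eta\delta_n/L_n$ and twice that. Keep an interval if, at its midpoint, every point
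\begin{equation}
\xi_n^\pm+\omega\cdot X,\qquad0<|X|\le L_{n+1},
\label{test}
\end{equation}
is at least $L_n\delta_n$ away from both zeros and from all endpoints of earlier windows. Each kept interval is a possible $I_{n+1}$. Its window $W_n$ consists of the two open arcs of half-width $\delta_n$ centered at the midpoint values of $\xi_n^\pm$.

We check that the construction continues. On $W_{n-1}$ the function $F_n$ is $C^1$ and differs from $F_{30}$ by $o(\eta)$ in $C^1$. So its zeros move with $\mu$ in opposite directions, at speeds comparable to $1/\eta$. Over $I_{n+1}$ they move by $O(\delta_n/L_n)$. The next increment leaves one zero in each arc and moves it by $O(\varepsilon_n^{0.9}/\eta)$. These displacements sum to $o(\delta_n)$, so all later zeros stay in the middle halves of the arcs of $W_n$, and the windows are nested.

On $W_{k-1}\setminus W_k$, with $30\le k<n$, we have $F_n=F_k$. The distance to $\xi_k^\pm$ is at least $\delta_k/2$ there, while $|\xi_n^\pm-\xi_k^\pm|=o(\delta_k)$. Consequently, with uniform constants,
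\begin{equation}
c\eta\dist(t,\{\xi_n^\pm\})\le|F_n(t)|\le C\eta\dist(t,\{\xi_n^\pm\}),
\label{lin}
\end{equation}
and $F_n$ has opposite signs on the two arcs between its zeros.

Condition (W1) follows from $c\eta\delta_k/2\ge\gamma_k$. By the test \eqref{test}, the neighbors of a soft island have phases at least $(L_n-3)\delta_n$ from the zeros and from the earlier endpoints. The soft island itself has $|F_n|\le C\eta\delta_n$. This gives (W2) and (W3).

It remains to bound the discarded length. A zero compared with its own translate always passes the test, by the Diophantine condition. There are at most $C(n+1)L_{n+1}^2$ other comparisons. Each involves a difference that is monotone in $\mu$ with speed comparable to $1/\eta$, and so discards a length at most $C\eta L_n\delta_n$. For $n>30$ we have $|I_n|\ge\eta\delta_{n-1}/L_{n-1}$, while $|I_{30}|=\eta$. The discarded fraction of $I_n$ is thus at most $\mathfrak p\,\delta_n^{1/3}\le\delta_n^{1/4}$.

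Let $\mathcal M$ be the set of $\mu$ kept at every step. Since $\sum_{n\ge30}\delta_n^{1/4}\le\Delta$, its measure is at least $(1-\Delta)|I|$.

\subsection{3. The Limit}

Fix $\mu\in\mathcal M$ and let $F=\lim F_n$. Parts (a) and (b) of Theorem~\ref{nf} follow from Eq.~\eqref{lin}, (W1), (W2) and the bounds on $R_n$. For (c), the splitting terms and $R_*$ give at least $\sum_{x\in Z}D_x$. The remaining terms are bounded by this sum times $\sum_n\varepsilon_n^{0.89}/\gamma_n\le1/2$.

For (d), put $O_0=O$ and $O_{n+1}=e^{\ad A_n}O_n$. The proof of Eq.~\eqref{comm} applies to these lists without translates, and all their supports contain $x$. It gives
\[
\|O_n\|_n\le2\|O\|,\qquad\|O_{n+1}-O_n\|_{n+1}\le4\varepsilon_n^{0.93}\|O\| .
\]
Assign each term of $O_{n+1}-O_n$ to the least $j\ge n+1$ for which its diameter is at most $L_j$, and call the resulting sums $O^{[j]}$. If $j>n+1$, the term has $w_{n+1}\ge s_{n+1}L_{j-1}/L_{n+1}\ge s_{j-1}$. Hence $\|O^{[j]}\|\le5\varepsilon_{j-1}^{0.93}\|O\|\le\varepsilon_j^{0.6}\|O\|$.

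Each $e^{\ad A_n}$ is the automorphism generated by a finite-range interaction. The preceding bounds show that their compositions converge on local observables. The inverse compositions converge too, because $\|e^{-\ad A_n}O-O\|$ is summable. The limit $\cU$ is therefore an automorphism.

Interactions for which $\sup_x\sum_{Z\ni x}(1+\diam Z)^k\|\Phi_Z\|$ is finite for all $k$ generate an infinite-volume dynamics that depends continuously on the interaction in these norms~\cite{nsy}. We have $H_n\to K$ in each of them, so $\cU$ intertwines the two dynamics. Each step only regroups absolutely convergent sums over bounded distances. It therefore also preserves the energy per cell, up to a constant independent of the state. This proves Theorem~\ref{nf}.

Finally, keep all scales fixed and either delete the pairing or set $\omega=0$ at fixed $t$. The first thirty steps still apply, and all islands now have the same $F_{30}$, with $\partial_\mu F_{30}=-1+o(1)$. Outside an interval of length $3\gamma_{30}\le\Delta|I|$ we have $|F_{30}|\ge\gamma_{30}$, so all islands may be declared hard for $n\ge30$. Equation~\eqref{coer} then gives a gap of at least $\gamma_{30}/2$, and the uniqueness proof is unchanged. This is the last assertion of Theorem~\ref{main}.

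\section{D. Suppression of Low-Frequency Transport}

Here constants may depend on $\Delta$. Write $\mathcal J_\Lambda$ as a sum of even operators $O$, each acting on one cell or two adjacent cells. Vectors orthogonal to $\Omega$ that differ from it on disjoint sets are mutually orthogonal. A sum over $\Lambda$ of such vectors, each of norm at most $b$ and supported within distance $L$ of its own cell, therefore has norm at most
\begin{equation}
CLb\,|\Lambda|^{1/2}.
\label{orth}
\end{equation}

Fix a large $n$, and subtract the expectation in $\Omega$ from every $O^{[j]}$. By Eqs.~\eqref{loc} and \eqref{orth}, the parts with $j>n$ contribute at most $C\varepsilon_n^{0.8}|\Lambda|^{1/2}$ to the norm of the current vector.

For each $O$, the remaining vector $a_0=\sum_{j\le n}O^{[j]}\Omega$ is supported in a box $Y$ of diameter $2L_n$. Let $Z$ be the $5L_n$-neighborhood of $Y$. The vector $a_0$ is orthogonal to $\Omega$ and has the same parity. Since $Z$ contains at most one $n$-soft island, $a_0$ lies in the range of $Q^n_Z$. Lemma~\ref{CT} therefore allows us to define
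\[
a_i=(K_{n,Z}-E_\Omega)^{-i}a_0,\qquad\|e^{\kappa\rho}a_i\|\le C\gamma_n^{-2}\qquad(i=1,2).
\]

Then $Ka_i=a_{i-1}+f_i$, where the error $f_i$ has two sources. Terms of $K_n$ crossing the boundary of $Z$ contribute at most $\mathfrak p\gamma_n^{-2}\varepsilon_n^2$, as in Lemma~\ref{step}. The terms added at a step $k\ge n$ contribute at most $C|Z|\gamma_n^{-2}\varepsilon_k^{0.89}$, with support within distance $20L_k$. Each of these contributions is orthogonal to $\Omega$. By Eq.~\eqref{orth}, the errors summed over $\Lambda$ have norm at most $C\varepsilon_n^{0.8}|\Lambda|^{1/2}$.

Using $\|\mathsf P_EK\|\le E$ twice, we obtain for $E\le1$
\begin{equation}
|\Lambda|^{-1/2}\|\mathsf P_E\mathcal J_\Lambda\Psi\|\le C\big(E^2\varepsilon_n^{-0.06}+\varepsilon_n^{0.8}\big).
\end{equation}
For small $E$, choose the first $n$ with $\varepsilon_n^{0.8}\le E^2$. Then $\varepsilon_n\ge E^{3.75}$, and the right side is at most $CE^{1.775}$. Squaring proves (iv) and completes the proof of Theorem~\ref{main}.

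\end{document}
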